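\documentclass[11pt]{article}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large \scshape\center}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GGh}{\widehat{\mathbb{G}}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
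\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\So}{S^{\circ}}
\newcommand{\Sho}{\widehat{S}^{\circ}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\Deh}{\widehat{\Delta}}
\newcommand{\deh}{\widehat{\delta}}
\newcommand{\teh}{\widehat{\theta}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Band-dominated operators, compactness and exactness on locally compact quantum groups}
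\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulsche and Hagger proved that an operator on $L^2$ of a locally compact abelian group is compact precisely when it is band-dominated, Fourier-band-dominated and all its limit operators vanish. We show that over a locally compact quantum group $\GG$ this criterion is valid if and only if $\GG$ is regular and both $\GG$ and its dual are exact. No countability assumption is needed. Their description of the algebra $\Cc_1$ as the intersection of the band-dominated and the Fourier-band-dominated operators persists whenever $\GG$ or its dual is coamenable, hence for every locally compact group, but we show that it fails in general.
\end{abstract}

\section{Introduction}

An infinite matrix defines a compact operator on $\ell^2(\Z)$ if and only if it is a norm limit of band matrices and each of its diagonals tends to zero. The first condition says that the operator is band-dominated. The second says that its limit operators, which are obtained by shifting the matrix to infinity, all vanish. Operators with the second property are called ghosts. Both conditions make sense on any discrete group, but the criterion then depends on the group. By a theorem of Roe and Willett \cite{RW}, a countable group is \emph{exact} if and only if all of its band-dominated ghosts are compact; see also \cite{SW}.

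On a non-discrete group a second difficulty appears. Multiplication by a non-zero function in $C_c(\R)$ is a band operator on $L^2(\R)$ whose translates tend to zero, and it is not compact. One can avoid such examples by admitting only smoothing operators. This is the setting of Georgescu's elliptic algebra \cite{Georgescu}, and of the theorem of Brodzki, Cave and Li \cite{BCL}, which carries the result of Roe and Willett over to second countable locally compact groups.

For a locally compact abelian group $G$, Fulsche and Hagger \cite{FH1} found a solution that keeps operators such as the identity. Following Werner's quantum harmonic analysis \cite{Werner}, they shift an operator in position and in frequency, that is, over the phase space $\Xi = G \times \widehat{G}$. Their first theorem identifies the algebra of operators on which these shifts act norm continuously as
\begin{equation} \label{eq:FH}
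\Cc_1 = \BDO(L^2(G)) \cap \Fc^{-1}\BDO(L^2(\widehat{G}))\Fc,
\end{equation}
where $\Fc$ is the Fourier transform. Their second theorem says that the compact operators are exactly the elements of this intersection whose limit operators over $\partial\Xi$ vanish. In \cite{FH2} they extended the criterion to general abelian phase spaces and characterized Fredholm operators as well. No geometric hypothesis appears in these results, because abelian groups and their duals are amenable.

Both theorems are statements about Pontryagin duality, so it is natural to ask for them wherever this duality is available. The standard framework is that of locally compact quantum groups \cite{KV1,KV2}. It contains all locally compact groups, their duals and all discrete and compact quantum groups. A quantum group $\GG$ and its dual $\GGh$ act on the same Hilbert space $L^2(\GG)$, so that $\Fc$ disappears from the notation. The spaces $\BDO(\GG)$, $\BDO(\GGh)$, $\Cc_1(\GG)$ and the limit operators $\alpha_z(T)$, $z \in \partial\Xi$, are defined in Section \ref{sec:algebras}. For abelian groups they are the objects of \cite{FH1}. We prove the following two theorems.

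\begin{mainthm} \label{main1}
Let $\GG$ be a locally compact quantum group. If $\GG$ or $\GGh$ is coamenable, in particular if $\GG$ is any locally compact group, then
\[\Cc_1(\GG) = \BDO(\GG) \cap \BDO(\GGh).\]
There is a regular quantum group for which this equality fails.
\end{mainthm}

\begin{mainthm} \label{main2}
For a locally compact quantum group $\GG$ the following are equivalent:
\begin{itemize}
\item[(i)] An operator $T \in \Lc(L^2(\GG))$ is compact if and only if $T \in \BDO(\GG) \cap \BDO(\GGh)$ and $\alpha_z(T) = 0$ for all $z \in \partial\Xi$.
\item[(ii)] An operator $T \in \Lc(L^2(\GG))$ is compact if and only if $T \in \Cc_1(\GG)$ and $\alpha_z(T) = 0$ for all $z \in \partial\Xi$.
\item[(iii)] $\GG$ is regular, and both $\GG$ and $\GGh$ are exact.
\end{itemize}
\end{mainthm}

Here, regularity is meant in the sense of Baaj and Skandalis \cite{BS}, and exactness means that the reduced crossed product preserves short exact sequences. Theorem \ref{main2} is our main result, as it gives the precise range of the compactness criterion. For a locally compact group, (iii) just says that the group is exact. For a discrete quantum group it says that the reduced $C^*$-algebra of the dual is exact, so that we obtain a quantum version of the theorem of Roe and Willett. We work on $L^2$ throughout and do not treat the modulation spaces that are also covered in \cite{FH1}. We also do not determine all $\GG$ for which the equality in Theorem \ref{main1} holds. Theorem \ref{main2} does not depend on that equality.

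The abelian proof recovers an operator from its convolutions by means of a bounded approximate identity of $L^1(\Xi)$. In general there is none, and we use exactness instead, once in position and once in frequency. The harder direction is the construction of a non-compact ghost. The arguments of \cite{BCL,RW} rely on a metric lattice and on finite subsets of it, which a quantum group does not have. We start from an arbitrary non-exact sequence of crossed products, and then remove the coefficients with the help of a diamagnetic inequality.

Section \ref{sec:qg} collects what we need about quantum groups. In Section \ref{sec:algebras} we introduce the operator algebras and the limit operators and prove Theorem \ref{main1}. Section \ref{sec:compact} contains the proof of Theorem \ref{main2}, followed by some consequences and examples. The diamagnetic inequality is proved in an appendix.

\section{Locally compact quantum groups} \label{sec:qg}

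We begin by fixing the setting.

\begin{assumption}
$\GG = (N,\Delta)$ is a locally compact quantum group in the sense of \cite{KV1,KV2}, with dual $\GGh = (\Nh,\Deh)$. The von Neumann algebras $N = L^\infty(\GG)$ and $\Nh$ act on $\Hc = L^2(\GG)$, which need not be separable.
\end{assumption}

We write $\Lc$ and $\Kc$ for the bounded and the compact operators on $\Hc$, and $\Mc(B)$ for the multiplier algebra of a $C^*$-algebra $B$. Square brackets denote norm closed linear spans. The symbols $\ot$ and $\vot$ stand for the spatial and the von Neumann tensor product, and numerical subscripts indicate the tensor legs on which an operator acts. The letters $\mu,\nu,\omega$ denote normal functionals. Inside square brackets they run through all of $\Lc_*$.

Two elementary facts will be used without comment. Every $\omega \in \Lc_*$ has the form $\omega'(k \cdot k')$ with $k,k' \in \Kc$. Moreover, for any bounded operator $X$ on $L \ot \Hc$, where $L$ is a Hilbert space,
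\[[(1 \ot \Kc)X(1 \ot \Kc)] = [(\id \ot \omega)(X)] \ot \Kc.\]

The following properties can be found in \cite{KV1,KV2}. The dual of $\GGh$ is $\GG$. Hence each of them, and each statement that we prove later, has a dual version in which objects with and without hats are interchanged.
\begin{itemize}
\item[(Q1)] There is a unitary $W \in N \vot \Nh$ with $W_{12}W_{13}W_{23} = W_{23}W_{12}$ and $\Delta(x) = W^*(1 \ot x)W$ for $x \in N$. In particular, $(\Delta \ot \id)(W) = W_{13}W_{23}$. The corresponding unitary of $\GGh$ is $\Wh = W_{21}^*$.
\item[(Q2)] The spaces $S := [(\id \ot \omega)(W)]$ and $\Sh := [(\omega \ot \id)(W)]$ are weakly dense $C^*$-subalgebras of $N$ and $\Nh$. We have $W \in \Mc(S \ot \Sh)$ and
\[[\Delta(S)(1 \ot S)] = [\Delta(S)(S \ot 1)] = S \ot S.\]
As $[S\Kc] = [\Sh\Kc] = \Kc$, the unitary $W$ is also a multiplier of $S \ot \Kc$ and of $\Kc \ot \Sh$.
\item[(Q3)] The modular conjugations $J$, $\Jh$ of the left Haar weights satisfy $JNJ = N'$ and $\Jh S\Jh = S$. The square of the \emph{parity operator} $R := \Jh J$ is a scalar. We put
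\[\So := RSR^* = JSJ \subseteq N', \qquad \Sho := R\Sh R^* = \Jh\Sh\Jh \subseteq \Nh'.\]
The algebras $N$ and $\Nh'$ together generate $\Lc$ as a von Neumann algebra.
\item[(Q4)] The right regular representation $V := (R \ot 1)W_{21}(R^* \ot 1) \in \Mc(\Sho \ot S)$ satisfies $\Delta(x) = V(x \ot 1)V^*$ and $(\id \ot \Delta)(V) = V_{12}V_{13}$. Its dual version is $\Vh = (R \ot 1)W^*(R^* \ot 1) \in \Mc(\So \ot \Sh)$.
\end{itemize}

We write $\Delta^{\op}(x) := \Delta(x)_{21}$. The predual $L^1(\GG) := N_*$ is a Banach algebra under $\mu * \mu' := (\mu \ot \mu')\Delta$. The quantum group is \emph{coamenable} if this algebra has a bounded approximate identity \cite{BT}. Locally compact groups and discrete quantum groups are coamenable.

An \emph{action} of $\GG$ on a $C^*$-algebra $B$ is a non-degenerate $*$-homomorphism $\gamma \from B \to \Mc(B \ot S)$ such that
\[(\gamma \ot \id)\gamma = (\id \ot \Delta)\gamma \quad \text{and} \quad [\gamma(B)(1 \ot S)] = B \ot S.\]
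Its reduced crossed product is the $C^*$-algebra $B \rtimes \GG := [\gamma(B)(1 \ot \Sho)] \subseteq \Mc(B \ot \Kc)$, cf.\ \cite[Section 7]{BS}. A closed ideal $I \subseteq B$ is \emph{invariant} if $[\gamma(I)(1 \ot S)] = I \ot S$. In this case $I \rtimes \GG$ is an ideal of $B \rtimes \GG$, and $\gamma$ induces an action on $B/I$.

\begin{definition}
$\GG$ is called \emph{regular} if $[S\Sh] = \Kc$. It is called \emph{exact} if
\[0 \to I \rtimes \GG \to B \rtimes \GG \to (B/I) \rtimes \GG \to 0\]
is an exact sequence for every action on a $C^*$-algebra $B$ and every invariant ideal $I$.
\end{definition}

\begin{remarks} \label{rem:def}~
\begin{itemize}
\item[(a)] By \cite[Section 2]{BSV}, this notion of regularity agrees with that of \cite{BS}. Kac algebras (in particular groups and their duals), discrete quantum groups and compact quantum groups are regular. Taking adjoints shows that regularity passes to the dual. Conjugating by $J$, $\Jh$ and $R$ shows that $[S\Sh]$ can be replaced by any of $[\So\Sh]$, $[S\Sho]$ and $[\So\Sho]$. Finally, $[S\Sho]$ is always a $C^*$-algebra, because $T \mapsto W^*(1 \ot T)W$ maps it onto $S \rtimes \GG$. It is irreducible by (Q3). Hence the inclusion $S\Sho \subseteq \Kc$ already implies regularity.
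\item[(b)] The map onto $(B/I) \rtimes \GG$ is the restriction of $\Mc(B \ot \Kc) \to \Mc((B/I) \ot \Kc)$. Exactness therefore amounts to the implication
\begin{equation} \label{eq:exact}
x \in B \rtimes \GG, \quad (\id \ot \omega)(x) \in I \text{ for all } \omega \in \Lc_* \quad \Longrightarrow \quad x \in I \rtimes \GG.
\end{equation}
\item[(c)] We do not require actions to be injective, since injectivity need not pass to $B/I$. For groups and discrete quantum groups it is automatic, and we recover the notions of exactness in \cite{KW} and \cite[Definition 1.27]{VV}.
\end{itemize}
\end{remarks}

We will need the following standard consequence of regularity, cf.\ \cite[Section 3]{BS}.

\begin{lemma} \label{lem:regular}
If $\GG$ is regular, then
\[[(\Sho \ot 1)V(1 \ot \Kc)] = \Sho \ot \Kc \quad \text{and} \quad [(\Kc \ot 1)V(1 \ot \Kc)] = \Kc \ot \Kc.\]
\end{lemma}

\begin{proof}
For $y \in \Nh$ we have $V(1 \ot y)V^* = (\Ad R \ot \id)\Deh(y)$. Writing $\Kc = [\Sh\So\Kc]$, and using (Q2) and the fact that $V$ commutes with $1 \ot \So$, we get
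\[[(\Sho \ot 1)V(1 \ot \Kc)] = [(\Sho \ot \Sh)V(1 \ot \So\Kc)] = [(\Sho \ot \Kc)V(1 \ot \Kc)] = \Sho \ot \Kc.\]
Multiplying by $\Kc \ot 1$ from the left gives the second identity.
\end{proof}

\section{Operator algebras and limit operators} \label{sec:algebras}

Without commutativity we have to distinguish between left and right shifts of an operator $T \in \Lc$. We set
\begin{align*}
\delta(T) &:= W^*(1 \ot T)W \in N \vot \Lc, & \theta(T) &:= V^*(T \ot 1)V \in \Lc \vot N,\\
\deh(T) &:= \Wh^*(1 \ot T)\Wh \in \Nh \vot \Lc, & \teh(T) &:= \Vh^*(T \ot 1)\Vh \in \Lc \vot \Nh.
\end{align*}
The left shifts $\delta$, $\deh$ will produce the limit operators. The right shifts produce the convolutions
\[\theta_\mu(T) := (\id \ot \mu)\theta(T), \qquad \teh_\nu(T) := (\id \ot \nu)\teh(T),\]
which only depend on the restrictions $\mu|_N \in L^1(\GG)$ and $\nu|_{\Nh} \in L^1(\GGh)$.

\begin{definition}
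The spaces of \emph{band-dominated} and of \emph{Fourier-band-dominated} operators are
\[\BDO(\GG) := [\teh_\nu(\Lc)] \quad \text{and} \quad \BDO(\GGh) := [\theta_\mu(\Lc)].\]
Furthermore, we set $\Cc_1(\GG) := [\theta_\mu\teh_\nu(\Lc)]$.
\end{definition}

\begin{remarks} \label{rem:groups}
Let $\GG = G$ be a locally compact group with left and right regular representations $\lambda$ and $\rho$. Then $S = C_0(G)$ and $\Sh = C_r^*(G)$. Both $W$ and $\Vh$ are given by the function $s \mapsto \lambda_s$, and $V$ is given by $s \mapsto \rho_s$.
\begin{itemize}
\item[(a)] $\BDO(G)$ is the closure of the band operators, that is, of those $T$ for which there is a compact set $K \subseteq G$ with $\supp(Tf) \subseteq (\supp f)K$ for all $f$. Indeed, the functions $u(s) := \nu(\lambda_s)$ make up the Fourier algebra of $G$. For $f,g \in C_c(G)$ we have $\langle \teh_\nu(T)f,g \rangle = \tr(TX)$, where $X$ is the trace class operator with kernel $X(y,x) = f(y)u(x^{-1}y)\overline{g(x)}$. In other words, $\teh_\nu$ multiplies the kernel of $T$ by $u(x^{-1}y)$. So $\teh_\nu(T)$ is a band operator if $u$ has compact support, and such $u$ are dense. Conversely, if $T$ is a band operator and $u = 1$ near $K^{-1}$, then splitting $f$ and $g$ into pieces with small support gives $\teh_\nu(T) = T$. This is the argument of \cite[Section 3]{FH1}.
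\item[(b)] We have $\theta_\mu(T) = \int_G \mu(s)\rho_s^*T\rho_s \, \mathrm{d}s$ for $\mu \in L^1(G)$. Hence $\BDO(\widehat{G})$ consists of the $T$ with $\|\rho_s^*T\rho_s - T\| \to 0$ as $s \to e$.
\item[(c)] If $G$ is abelian, then $\Cc_1(G)$ is the closed span of $L^1(G \times \widehat{G}) * \Lc$. By (a), applied to $G$ and to $\widehat{G}$, our three spaces are therefore the ones in \eqref{eq:FH}.
\end{itemize}
\end{remarks}

The next lemma records how the four shifts interact.

\begin{lemma} \label{lem:shifts}
Let $T \in \Lc$.
\begin{itemize}
\item[(i)] $(\theta \ot \id)\theta = (\id \ot \Delta^{\op})\theta$. In particular, $\theta_\mu\theta_{\mu'} = \theta_{\mu' * \mu}$.
\item[(ii)] $\delta\theta_\mu = (\id \ot \theta_\mu)\delta$ and $\delta\teh_\nu = (\id \ot \teh_\nu)\delta$.
\item[(iii)] $(\id \ot \deh)\delta(T) = W_{12}^*\big((\id \ot \delta)\deh(T)\big)_{213}W_{12}$ and $[\theta_\mu\teh_\nu(T)] = [\teh_\nu\theta_\mu(T)]$.
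\item[(iv)] $\teh(T) = (1 \ot R^*)V^*\delta(T)V(1 \ot R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from $(\id \ot \Delta^{\op})(V) = V_{13}V_{12}$. The first identity in (ii) holds because $W_{12}$ commutes with $V_{23}$. Next, for $x \in N$ and $y \in \Nh$ we have
\begin{equation} \label{eq:generators}
\begin{aligned}
\delta(x) &= \Delta(x), & \delta(RyR^*) &= 1 \ot RyR^*,\\
\teh(x) &= x \ot 1, \qquad & \teh(RyR^*) &= (\Ad R \ot \id)\Deh^{\op}(y).
\end{aligned}
\end{equation}
So the normal $*$-homomorphisms $(\delta \ot \id)\teh$ and $(\id \ot \teh)\delta$ agree on $N$ and on $\Nh'$. By (Q3) they are equal, which proves the second identity in (ii).

In the same way it suffices to check (iv) on $N$ and on $\Nh'$. On $N$ it follows from (Q4). For $T = RyR^*$ the right-hand side is
\[(\Ad R \ot \id)\big(\Vh_{21}(1 \ot y)\Vh_{21}^*\big) = (\Ad R \ot \id)\Deh^{\op}(y),\]
as required.

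The pentagon equation can be written as $W_{13}\Wh_{23} = \Wh_{23}W_{13}W_{12}$. This gives the first identity in (iii). Consequently, the slices of $(\id \ot \deh)\delta(T)$ and of $(\id \ot \delta)\deh(T)$ over the first two legs have the same closed span. The second identity follows by applying this to $R^*TR$, because $\theta_\mu(T) = R\,(\mu \ot \id)\delta(R^*TR)\,R^*$, and likewise for $\teh_\nu$.
\end{proof}

Part (iii) shows that $\Cc_1(\GG) = \Cc_1(\GGh)$ and
\begin{equation} \label{eq:inclusions}
[\theta_\mu(\BDO(\GG))] = [\teh_\nu(\BDO(\GGh))] = \Cc_1(\GG) \subseteq \BDO(\GG) \cap \BDO(\GGh).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
By duality we may assume that $L^1(\GG)$ has a bounded approximate identity $(\mu_i)$. Lemma \ref{lem:shifts}(i) implies $\theta_{\mu_i}(T) \to T$ for all $T \in \BDO(\GGh)$. If also $T \in \BDO(\GG)$, then $\theta_{\mu_i}(T) \in \Cc_1(\GG)$ by \eqref{eq:inclusions}. This proves the equality.

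For the counterexample we use a theorem of Osajda \cite{Osajda}: there is a finitely generated group $\Gamma$ whose Cayley graph contains isometric copies of a sequence of expander graphs $X_n$. So the $X_n$ are finite and connected, $2 \leq |X_n| \to \infty$, and the non-zero eigenvalues of their Laplacians lie in a fixed compact subset of $(0,\infty)$. Let $d$ be the left invariant word metric. After translating we may assume that the $X_n \subseteq \Gamma$ are disjoint, and we put $X := \bigcup_n X_n$. Let $P$ be the projection of $\ell^2(X)$ onto the functions that are constant on each $X_n$. It is a norm limit of polynomials in the direct sum of the Laplacians, hence of band operators.

Consider the Kac algebra $\GG := \Gamma \times \widehat{\Gamma}$, for which $\Hc = \ell^2(\Gamma \times \Gamma)$. For product functionals, its two convolutions are $\theta_\mu^\Gamma \ot \teh_\nu^\Gamma$ and $\teh_\nu^\Gamma \ot \theta_\mu^\Gamma$. We apply Remarks \ref{rem:groups} with finitely supported $\mu$ and $u$. This shows that every element of $\Cc_1(\GG)$ is a limit of band operators on $\Gamma \times \Gamma$. Taking for $\mu$ the point mass at $e$, we also see that an operator belongs to $\BDO(\GG)$ if it has finite band-width in the first variable, and to $\BDO(\GGh)$ if it has finite band-width in the second.

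Choose $r_n \to \infty$ such that the balls of radius $r_n$ in $\Gamma$ have at most $|X_n|/2$ elements. By Hall's marriage theorem there is a permutation $\sigma$ of $X$ that preserves each $X_n$ and satisfies $d(x,\sigma x) > r_n$ on $X_n$. Define isometries $U_j \from \ell^2(X) \to \Hc$ on the standard basis by
\[U_0e_x := e_{(x,x)}, \qquad U_1e_x := e_{(x,\sigma x)}, \qquad U_2e_x := e_{(\sigma^{-1}x,x)}.\]
Then $U_1P = U_2P$, and we set $T := U_1PU_0^* = U_2PU_0^*$. The first expression shows $T \in \BDO(\GG)$ and the second shows $T \in \BDO(\GGh)$. If $f_n$ is the normalized indicator function of $X_n$, then $\langle TU_0f_n,U_1f_n \rangle = 1$. But the supports of $U_0f_n$ and $U_1f_n$ have distance at least $r_n$ in the sum metric. So $T$ has distance at least $1$ from every band operator on $\Gamma \times \Gamma$, and $T \notin \Cc_1(\GG)$.
\end{proof}

We now turn to limit operators. The phase space $\Xi$ is described by the $C^*$-algebra $C_0(\Xi) := S \ot \Sh$. For $T \in \Lc$ and $\omega \in \Lc_*$ we put
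\[\alpha(T) := (\id \ot \deh)\delta(T) \in \Mc(C_0(\Xi) \ot \Kc), \qquad \Bc_\omega(T) := (\id \ot \id \ot \omega)\alpha(T) \in \Mc(C_0(\Xi)).\]
We call $\Bc_\omega(T)$ the \emph{Berezin transform} of $T$ with window $\omega$.

\begin{definition}
Let $\partial\Xi$ be the set of irreducible representations $(z,\Hc_z)$ of $\Mc(C_0(\Xi))$ that vanish on $C_0(\Xi)$, taken up to equivalence. The \emph{limit operator} of $T$ at $z \in \partial\Xi$ is the operator $\alpha_z(T)$ on $\Hc_z \ot \Hc$ determined by
\[(\id \ot \omega)\alpha_z(T) = z(\Bc_\omega(T)), \quad \omega \in \Lc_*.\]
We call $T$ a \emph{ghost} if all its limit operators are zero.
\end{definition}

Compressing the last leg to finite-dimensional subspaces shows that $\alpha_z(T)$ exists and that $\|\alpha_z(T)\| \leq \|T\|$. Since irreducible representations separate the points of a $C^*$-algebra,
\[T \text{ is a ghost} \quad \Longleftrightarrow \quad \Bc_\omega(T) \in S \ot \Sh \text{ for all } \omega \in \Lc_*.\]
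For an abelian group, $\alpha(T)$ is the function on $G \times \widehat{G}$ whose values are the time-frequency shifts of $T$, and the $\alpha_z(T)$ are its weak limits at infinity. These are the limit operators of \cite{FH1}.

Parts (ii) and (iii) of the following lemma replace Werner's correspondence between $C_0(\Xi)$ and the compact operators \cite{Werner}.

\begin{lemma} \label{lem:ghosts}~
\begin{itemize}
\item[(i)] The ghosts form a closed subspace that is invariant under all $\theta_\mu$ and $\teh_\nu$. It is the same for $\GG$ and $\GGh$.
\item[(ii)] Let $\GG$ be regular. If $T$ is a ghost, then $\teh_\nu\theta_\mu(T)$ is compact for all $\mu,\nu$.
\item[(iii)] Let $\GG$ be regular, $b,c \in \Sho$, and let $Y \in \Lc$ satisfy $(\id \ot \omega)\delta(Y) \in S$ for all $\omega$. Then $T := bYc$ is a ghost and $\teh_\nu(T)$ is compact for all $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
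(i) Lemma \ref{lem:shifts}(ii) and its dual give $\Bc_\omega(\theta_\mu(T)) = \Bc_{\omega \circ \theta_\mu}(T)$, and likewise for $\teh_\nu$. The last claim follows from Lemma \ref{lem:shifts}(iii), because $W \in \Mc(S \ot \Sh)$.

(ii) We apply Lemma \ref{lem:shifts}(iv), then (ii), and then the dual of (iv). With $\mu' := \mu(R^* \cdot R)$ and $\nu' := \nu(R^* \cdot R)$ this yields
\[\teh_\nu\theta_\mu(T) = (\id \ot \nu' \ot \mu')\big(V_{12}^*\Vh_{23}^*\alpha(T)\Vh_{23}V_{12}\big).\]
The unitaries $V_{12}$ and $\Vh_{23}$ commute, since their middle legs lie in $N$ and $N'$. We may therefore absorb $\Vh_{23}$ into the functional. Approximating the resulting functional by sums of product functionals, we find that $\teh_\nu\theta_\mu(T)$ lies in the closed span of the operators $(\id \ot \omega')(V^*\Bc_\omega(T)V)$. These are compact, because $\Bc_\omega(T) \in S \ot \Sh$ and
\[[(S \ot \Sh)V(1 \ot \Kc)] = [(S \ot \Sh\So)V(1 \ot \Kc)] = [(S \ot \Kc)V(1 \ot \Kc)] = [S\Sho] \ot \Kc = \Kc \ot \Kc.\]

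(iii) By \eqref{eq:generators} we have $\delta(T) = (1 \ot b)\delta(Y)(1 \ot c)$. As $[\So\Sho] = \Kc$, it follows that
\[(1 \ot \So)\delta(T)(1 \ot \So) \subseteq S \ot \Kc.\]
Both $\Wh$ and $V$ commute with $1 \ot \So$. Using $\Kc = [\Kc\So] = [\So\Kc]$, we obtain
\begin{align*}
\Kc_3\,\alpha(T)\,\Kc_3 &\subseteq [\Kc_3\Wh_{23}^*(S \ot \Kc)_{13}\Wh_{23}\Kc_3] = S \ot \Sh \ot \Kc,\\
\Kc_2V^*\delta(T)V\Kc_2 &\subseteq [\Kc_2V^*(S \ot \Kc)V\Kc_2] = [\Sho S\Sho] \ot \Kc = \Kc \ot \Kc.
\end{align*}
The first line says that $T$ is a ghost. By Lemma \ref{lem:shifts}(iv), the second says that all $\teh_\nu(T)$ are compact.
\end{proof}

We conclude the section with some algebraic properties in the regular case. Parts (i) and (ii) are instances of the results on continuous actions in \cite[Section 5]{BSV}, and we include the short proofs.

\begin{proposition} \label{prop:algebra}
Let $\GG$ be regular.
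\begin{itemize}
\item[(i)] For $E = \Kc$ and $E = \BDO(\GG)$ we have $[\teh(E)(1 \ot \Kc)] = E \ot \Kc$, and hence $[\teh_\nu(E)] = E$.
\item[(ii)] $\BDO(\GG)$ is a $C^*$-algebra containing $N$, $\Sho$ and $\Kc$.
\item[(iii)] $\Sho\BDO(\GG)\Sho \subseteq \Cc_1(\GG)$.
\item[(iv)] Every compact operator is a ghost and belongs to $\Cc_1(\GG)$.
\end{itemize}
\end{proposition}

\begin{proof}
If a closed subspace $E \subseteq \Lc$ satisfies $E = [\Sho E\Sho]$, then Lemma \ref{lem:regular} and (Q4) give
\begin{equation} \label{eq:bimodule}
[\theta(E)(1 \ot \Kc)] = [V^*(E \ot \Kc)] = E \ot \Kc, \quad \text{and so} \quad [\theta_\mu(E)] = E.
\end{equation}

(i) We prove the dual statement. For $E = \Kc$ it is \eqref{eq:bimodule}. For $Z \in \Lc$, Lemma \ref{lem:shifts}(i) reads $(\theta \ot \id)\theta(Z) = V_{32}\theta(Z)_{13}V_{32}^*$. Since $V^*(\Kc \ot \Kc) = \Kc \ot \Kc$, Lemma \ref{lem:regular} implies
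\[[\theta(\theta_\mu(Z))(1 \ot \Kc)] = [(\id \ot \id \ot \mu)(\Kc_3V_{32}\Kc_2\,\theta(Z)_{13})] = [\theta_\mu(Z)] \ot \Kc.\]
This is the claim for $E = \BDO(\GGh)$.

(ii) The space $E := \BDO(\GG)$ is closed and self-adjoint. By (i),
\[EE \subseteq [(\id \ot \nu)((E \ot \Kc)\teh(\Lc))] = [(\id \ot \nu)((1 \ot \Kc)\teh(E\Lc))] \subseteq E.\]
It contains $\Kc$ by (i). It contains $N$ and $\Sho$ because \eqref{eq:generators} and (Q2) give $[\teh_\nu(N)] = N$ and $[\teh_\nu(\Sho)] = \Sho$.

(iii) The space $E := [\Sho\BDO(\GG)\Sho]$ is contained in $\BDO(\GG)$ by (ii). Hence $E = [\theta_\mu(E)] \subseteq \Cc_1(\GG)$ by \eqref{eq:bimodule} and \eqref{eq:inclusions}.

(iv) We have $\Kc = [\Sho\Kc\Sho]$, and $(1 \ot \Kc)\delta(\Kc)(1 \ot \Kc) \subseteq S \ot \Kc$ by (Q2). Now apply (iii) and Lemma \ref{lem:ghosts}(iii).
\end{proof}

\section{Compactness and exactness} \label{sec:compact}

We first show that exactness allows us to remove a convolution. For discrete groups, the analogous principle for Fell bundles is due to Exel \cite{Exel}. Our proof uses the unitary behind the biduality theorem of \cite[Section 7]{BS}.

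\begin{proposition} \label{prop:sufficient}
Let $\GG$ be regular and exact. If $T \in \BDO(\GG)$ and $\teh_\nu(T)$ is compact for every $\nu$, then $T$ is compact.
\end{proposition}

\begin{proof}
By the dual of Lemma \ref{lem:shifts}(i), every $Z \in \Lc$ satisfies
\begin{equation} \label{eq:coaction}
(\teh \ot \id)\teh(Z) = W_{23}\teh(Z)_{12}W_{23}^*.
\end{equation}
Slicing the third leg and using $W^*(S \ot \Kc) = S \ot \Kc$, we get
\begin{equation} \label{eq:sandwich}
[\teh(\teh_\nu(Z))(1 \ot S)] = [(1 \ot S)\teh(Z)(1 \ot S)].
\end{equation}
Since $\Kc = [\teh_\nu(\Kc)]$, we may therefore define
\begin{align*}
B &:= [\teh(\BDO(\GG))(1 \ot S)] = [(1 \ot S)\teh(\Lc)(1 \ot S)],\\
I &:= [\teh(\Kc)(1 \ot S)] = [(1 \ot S)\teh(\Kc)(1 \ot S)].
\end{align*}
The second descriptions show that $I \subseteq B$ are self-adjoint. Comparing the two descriptions gives $B^*B \subseteq B$ and $B^*I \subseteq I$. So $B$ is a $C^*$-algebra with ideal $I$. The map $\gamma(b) := V_{23}b_{12}V_{23}^*$ satisfies
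\[\gamma(\teh(Z)(1 \ot a)) = \teh(Z)_{12}\Delta(a)_{23}, \quad a \in S.\]
By (Q2) it is an action on $B$ for which $I$ is invariant.

Consider the injective $*$-homomorphism $\Psi(X) := W_{23}^*(\teh \ot \id)(X)W_{23}$ on $\Lc(\Hc \ot \Hc)$. We have $\Psi(1 \ot k) = \delta(k)_{23}$, and $\Psi(\teh(Z)) = \teh(Z)_{12}$ by \eqref{eq:coaction}. Moreover, $[\Delta(S)(1 \ot \Sho)] = \delta([S\Sho]) = \delta(\Kc)$. Thus Proposition \ref{prop:algebra}(i) yields
\[B \rtimes \GG = [\teh(\BDO(\GG))_{12}\delta(\Kc)_{23}] = \Psi(\BDO(\GG) \ot \Kc), \qquad I \rtimes \GG = \Psi(\Kc \ot \Kc).\]
Let $k$ have rank one and put $x := \Psi(T \ot k) = W_{23}^*\teh(T)_{12}k_3W_{23} \in B \rtimes \GG$. The slices of $x$ over the third leg belong to $[(1 \ot S)\teh(T)(1 \ot S)]$. By \eqref{eq:sandwich} and the assumption on $T$, this space is contained in $I$. Now \eqref{eq:exact} gives $x \in I \rtimes \GG$, that is, $T \ot k \in \Kc \ot \Kc$.
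\end{proof}

For the converse we need two lemmas. The first says that local smallness can be tested with a single window. It allows us to work with sequences even if $\Hc$ is not separable.

\begin{lemma} \label{lem:window}
Let $\GG$ be regular, $0 \neq p \in \So$, and let $(X_n)$ be a bounded sequence in $\Lc$ with $\|(1 \ot p)\delta(X_n)\| \to 0$. Then $\|(1 \ot k)\delta(X_n)\| \to 0$ for all $k \in \Kc$, and $X_n \to 0$ in the weak operator topology.
\end{lemma}

\begin{proof}
The operators $k$ with $\|(1 \ot k)\delta(X_n)\| \to 0$ form a closed left ideal of $\Lc$. Applying $\Delta \ot \id$ to the hypothesis and using (Q1), we get $\|p_3W_{23}^*\delta(X_n)_{13}\| \to 0$. Slicing the second leg shows that the left ideal contains $p\Sh$. As $p$ commutes with $S$, it then contains
\[[\Kc p\Sh] = [\Kc Sp\Sh] = [\Kc pS\Sh] = [\Kc p\Kc] = \Kc.\]
In particular $\delta(X_n) \to 0$ weakly, and so $1 \ot X_n = W\delta(X_n)W^* \to 0$ weakly.
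\end{proof}

The second lemma passes from vector-valued to scalar functions. On a discrete space one simply replaces a vector-valued function by its pointwise norm, as in Sako's work on operator norm localization \cite{Sako}. Here we must also make sure that this does not destroy smoothness. For a Hilbert space $L$, we call a bounded operator $v \from \Hc \to L \ot \Hc$ a \emph{column over $N$} if $vm = (1 \ot m)v$ for all $m \in N'$. Equivalently, its entries with respect to an orthonormal basis of $L$ belong to $N$.

\begin{lemma} \label{lem:diamagnetic}
There is a set $\mathcal D \subseteq \Sho$ of contractions with $[\mathcal D] = \Sho$ and the following property. For every $c \in \mathcal D$, every Hilbert space $L$ and every $\xi \in L \ot \Hc$ with $\|\xi\| \leq 1$ and $\|(1 \ot c)\xi\| > \varepsilon > 0$, there is a contractive column $v$ over $N$ such that $\|cv^*\xi\| \geq \varepsilon^2$.
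\end{lemma}

For a group one can take for $\mathcal D$ the convolutions by probability densities and use the pointwise inequality $|(1 \ot c)\xi| \leq c|\xi|$. The general case is proved in Appendix \ref{sec:appendix}.

\begin{proposition} \label{prop:necessary}
Let $\GG$ be regular and not exact. Then $\Cc_1(\GG)$ contains a ghost $T$ that is not compact, although all $\teh_\nu(T)$ are compact.
\end{proposition}

\begin{proof}
Choose $B$, $\gamma$, $I$ and $x \in B \rtimes \GG$ with $\|x\| \leq 1$ for which \eqref{eq:exact} fails. We represent $B$ faithfully and non-degenerately on a Hilbert space $L$. Then $x$ acts on $L \ot \Hc$, and $\gamma(B)$ commutes with $1 \ot N'$. Fix $0 \neq p \in \So$.

\emph{Step 1: Locally small operators with coefficients.} Since $x \in [(1 \ot \Sho)x]$, there is a $c \in \mathcal D$ with $(1 \ot c)x \notin I \rtimes \GG$. Let $\varepsilon > 0$ be smaller than the distance of $(1 \ot c)x$ from $I \rtimes \GG$. Let $(e_i)$ be an approximate identity of positive contractions in $I$, and put $x_i := (1 - \gamma(e_i))x$. As $(1 \ot c)\gamma(e_i)x \in I \rtimes \GG$, we have
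\[\|(1 \ot c)x_i\| > \varepsilon \quad \text{for all } i.\]
On the other hand, $(1 \ot p)x \in [(1 \ot \So\Sho)\gamma(B)] = B \ot \Kc$, and all slices of this element lie in $I$. Hence $(1 \ot p)x \in I \ot \Kc = [\gamma(I)(1 \ot \Kc)]$, which implies
\[(1 \ot p)x_i = (1 - \gamma(e_i))(1 \ot p)x \to 0.\]
By \eqref{eq:generators}, the maps $\id \ot \delta$ and $\gamma \ot \id$ agree on $B \rtimes \GG$. Therefore $p_3(\id \ot \delta)(x_i) = (\gamma \ot \id)((1 \ot p)x_i) \to 0$. We select a sequence of indices, and write $e_n$ and $x_n$ for the corresponding elements, such that
\begin{equation} \label{eq:step1}
\|(1 \ot c)x_n\| > \varepsilon \quad \text{and} \quad \|p_3(\id \ot \delta)(x_n)\| \leq 2^{-n}.
\end{equation}

\emph{Step 2: Removing the coefficients.} Choose unit vectors $\zeta_n$ with $\|(1 \ot c)x_n\zeta_n\| > \varepsilon$. Lemma \ref{lem:diamagnetic} provides contractive columns $v_n$ over $N$ with $\|cv_n^*x_n\zeta_n\| \geq \varepsilon^2$. Define positive contractions on $\Hc$ by
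\[y_n := v_n^*x_nx_n^*v_n = g_n^*xx^*g_n, \quad \text{where } g_n := (1 - \gamma(e_n))v_n.\]
The $g_n$ are again contractive columns over $N$. We have
\[\delta(y_n) = (\id \ot \Delta)(v_n)^*\,(\id \ot \delta)(x_nx_n^*)\,(\id \ot \Delta)(v_n),\]
and the entries of $(\id \ot \Delta)(v_n)$ commute with $1 \ot p$. So the choice of $v_n$ and \eqref{eq:step1} give
\begin{equation} \label{eq:step2}
t_n := \|cy_nc^*\| \geq \varepsilon^4 \quad \text{and} \quad \|(1 \ot p)\delta(y_n)\| \leq 2^{-n}.
\end{equation}
By Lemma \ref{lem:window}, $y_n \to 0$ weakly, and hence strongly by positivity. Choose unit vectors $\psi_n \in \Hc$ with $\|cy_nc^*\psi_n - t_n\psi_n\| \to 0$. For every $\varphi \in \Hc$,
\[\langle \psi_n,\varphi \rangle = t_n^{-1}\langle \psi_n,cy_nc^*\varphi \rangle + o(1) \to 0.\]
Put $\eta_n := c^*\psi_n$. Then $\liminf_n \langle y_n\eta_n,\eta_n \rangle \geq \varepsilon^4$. Moreover, $\|a\eta_n\| \to 0$ for all $a \in S$, because $ac^*$ is compact.

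\emph{Step 3: Adding the pieces.} The positive elements of $S$ of norm less than $1$ form an upward directed set that converges strongly to $1$. Starting from $h_0 := 0$, we can thus choose in turn indices $n_1 < n_2 < \ldots$ and elements $h_0 \leq h_1 \leq \ldots$ of this set with
\[\langle h_{j-1}\eta_{n_j},\eta_{n_j} \rangle < 1/j \quad \text{and} \quad \langle (1 - h_j)\eta_{n_j},\eta_{n_j} \rangle < 1/j.\]
We pass to this subsequence and write $j$ instead of $n_j$, which preserves \eqref{eq:step2}. The elements $a_j := (h_j - h_{j-1})^{1/2} \in S$ satisfy $\sum_j a_j^2 \leq 1$ and
\[\|(1 - a_j)\eta_j\|^2 \leq \langle (1 - a_j^2)\eta_j,\eta_j \rangle < 2/j.\]
The strongly convergent series $\Phi(X) := \sum_j a_jg_j^*Xg_ja_j$ defines a normal completely positive contraction $\Phi \from \Lc(L \ot \Hc) \to \Lc$. We set
\[Y := \Phi(xx^*) = \sum_j a_jy_ja_j \quad \text{and} \quad T := cYc^*.\]
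Since all summands are positive,
\[\liminf_j \langle T\psi_j,\psi_j \rangle \geq \liminf_j \langle y_ja_j\eta_j,a_j\eta_j \rangle \geq \varepsilon^4.\]
As $\psi_j \to 0$ weakly, $T$ is not compact.

\emph{Step 4: $T$ belongs to $\Cc_1(\GG)$.} Recall that $\Vh \in N' \vot \Nh$. The maps $\id \ot \teh_\nu$ therefore commute with multiplication by $\gamma(B)$. Together with $\Sho = [\teh_\nu(\Sho)]$ this gives
\[xx^* \in B \rtimes \GG \subseteq [(\id \ot \teh_\nu)(\Lc(L \ot \Hc))].\]
Each $g_ja_j$ is a column over $N$, so that $(g_ja_j \ot 1)\Vh = (1 \ot \Vh)(g_ja_j \ot 1)$. Hence $\Phi \circ (\id \ot \teh_\nu) = \teh_\nu \circ \Phi$, and we conclude that $Y \in \BDO(\GG)$. Proposition \ref{prop:algebra}(iii) shows $T \in \Cc_1(\GG)$.

\emph{Step 5: $T$ is a ghost.} We have $(1 \ot \Kc)\Delta(a_j) \subseteq S \ot \Kc$ and $\delta(y_j) \in \Mc(S \ot \Kc)$. Thus $(\id \ot \omega)\delta(a_jy_ja_j) \in S$ for all $j$ and $\omega$. Since $\Delta(a_j)$ commutes with $1 \ot p$, the tails $X_n := \sum_{j > n} a_jy_ja_j$ satisfy $\|(1 \ot p)\delta(X_n)\| \leq 2^{-n}$ by \eqref{eq:step2}. Lemma \ref{lem:window} implies $\|(\id \ot \omega)\delta(X_n)\| \to 0$. Hence $(\id \ot \omega)\delta(Y) \in S$ for all $\omega$, and Lemma \ref{lem:ghosts}(iii) finishes the proof.
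\end{proof}

It remains to see that the criterion forces regularity. A closely related characterization of regularity by convolutions was given by Hu, Neufang and Ruan \cite{HNR}.

\begin{lemma} \label{lem:forces}
If $\teh_\nu(\Kc) \subseteq \Kc$ for all $\nu$, then $\GG$ is regular.
\end{lemma}

\begin{proof}
Let $k,l \in \Kc$ and $X := (1 \ot k)V^*W^*(1 \ot l)$. By Lemma \ref{lem:shifts}(iv),
\[XX^* = (1 \ot kR)\teh(ll^*)(1 \ot R^*k^*) \in \Kc \ot \Kc,\]
so $X$ is compact. We multiply by $S \ot 1$ from the right and use $W^*(S \ot \Kc) = S \ot \Kc$. This shows that $[(1 \ot \Kc)V^*(S \ot \Kc)] = [\Sho S] \ot \Kc$ consists of compact operators. The claim follows from Remarks \ref{rem:def}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (iii). Compact operators are ghosts in $\Cc_1(\GG)$ by Proposition \ref{prop:algebra}(iv). Conversely, let $T \in \BDO(\GG) \cap \BDO(\GGh)$ be a ghost. For each $\mu$ we have $\theta_\mu(T) \in \BDO(\GG)$ by \eqref{eq:inclusions}, and all $\teh_\nu\theta_\mu(T)$ are compact by Lemma \ref{lem:ghosts}(ii). Proposition \ref{prop:sufficient} shows that $\theta_\mu(T)$ is compact. The same proposition, applied to $\GGh$, now shows that $T$ is compact. In view of \eqref{eq:inclusions}, this proves both (i) and (ii).

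Now assume (i) or (ii). Then every ghost in $\Cc_1(\GG)$ is compact, and every $k \in \Kc$ is a ghost in $\BDO(\GGh)$. By \eqref{eq:inclusions} and Lemma \ref{lem:ghosts}(i), $\teh_\nu(k)$ is a ghost in $\Cc_1(\GG)$ and hence compact. So $\GG$ is regular by Lemma \ref{lem:forces}, and exact by Proposition \ref{prop:necessary}. Since $\GG$ and $\GGh$ have the same ghosts and the same space $\Cc_1$, the dual is exact as well.
\end{proof}

In many cases one of the two exactness conditions is automatic.

\begin{corollary} \label{cor:coamenable}
Let $\GG$ be regular and coamenable. Then the compactness criterion holds for $\GG$, or equivalently for $\GGh$, if and only if $\GG$ is exact.
\end{corollary}

\begin{proof}
We only need to see that $\GGh$ is exact. Otherwise, Proposition \ref{prop:necessary} would give a non-compact $T \in \Cc_1(\GG)$ for which all $\theta_\mu(T)$ are compact. This is impossible, because $\theta_{\mu_i}(T) \to T$ for a bounded approximate identity $(\mu_i)$.
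\end{proof}

Whenever the criterion holds, it also has a quantitative form.

\begin{corollary}
Let $\GG$ be regular, and let $\GG$ and $\GGh$ be exact. Then every $T \in \BDO(\GG) \cap \BDO(\GGh)$ satisfies
\[\|T + \Kc\| = \sup_{z \in \partial\Xi} \|\alpha_z(T)\|.\]
\end{corollary}

\begin{proof}
The intersection is a $C^*$-algebra by Proposition \ref{prop:algebra}(ii). We show that each $\alpha_z$ is a $*$-homomorphism on it. For $Z \in \Lc$ and $k \in \Kc$, Lemma \ref{lem:shifts}(ii) and $V(\Kc \ot \Kc) = \Kc \ot \Kc$ give
\[\alpha(\theta_\mu(Z))k_3 = (\id \ot \id \ot \id \ot \mu)\big(V_{34}^*\alpha(Z)_{123}V_{34}k_3\big) \in [(\Sho)_3\,\alpha(Z)\,\Kc_3].\]
Thus $X := \alpha(T)k_3$ lies in $[(\Sho)_3X]$, and by duality also in $[(\So)_3X]$. It follows that $X \in [\Kc_3X] \subseteq \Mc(C_0(\Xi)) \ot \Kc$. The same holds for $T^*$, so $\alpha(T)$ is a multiplier of $\Mc(C_0(\Xi)) \ot \Kc$ and $\alpha_z(T) = (z \ot \id)\alpha(T)$. By Theorem \ref{main2}, the direct sum of the $*$-homomorphisms $\alpha_z$ has kernel $\Kc$. It is therefore isometric on the quotient.
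\end{proof}

We finish by spelling out Theorem \ref{main2} in a few cases.

\begin{example}~
\begin{itemize}
\item[(a)] Let $G$ be a locally compact group. Consider the following conditions on $T \in \Lc(L^2(G))$: it is a norm limit of band operators, $\|\rho_s^*T\rho_s - T\| \to 0$ as $s \to e$, and for each $\omega$ the Berezin transform
\[s \mapsto (\id \ot \omega)\deh(\lambda_s^*T\lambda_s)\]
belongs to $C_0(G,C_r^*(G))$. By Corollary \ref{cor:coamenable}, these three conditions characterize compactness if and only if $G$ is exact. Abelian groups are exact, which gives the criterion of \cite{FH1} on $L^2(G)$. If $G$ is discrete, the second condition is void. The Berezin transforms for the windows $\langle \,\cdot\, e_y,e_x \rangle$ are then $s \mapsto T_{sx,sy}\lambda_{xy^{-1}}$, so we recover the theorem of \cite{RW} for groups.
\item[(b)] Let $\GG$ be a discrete quantum group. Then $L^1(\GG)$ is unital, so $\BDO(\GGh) = \Lc$. By \cite[Proposition 1.28]{VV}, $\GG$ is exact if and only if the $C^*$-algebra $\Sh$ is exact. Hence all band-dominated ghosts on $L^2(\GG)$ are compact if and only if $\Sh$ is exact. Dually, the criterion holds for a compact quantum group if and only if its reduced $C^*$-algebra is exact.
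\item[(c)] The quantum $E(2)$ group is not regular \cite{Baaj}, and neither are the non-semi-regular quantum groups constructed in \cite{BSV}. For them the criterion fails regardless of exactness. This obstruction does not occur for groups.
\end{itemize}
\end{example}

\appendix

\section{A diamagnetic inequality} \label{sec:appendix}

We prove Lemma \ref{lem:diamagnetic}. The convolutions by positive functions are replaced by the symmetric $L^2$-implementations of positive convolution operators. Such implementations were studied by Skalski and Viselter \cite{SV}, and we construct the ones we need directly.

Let $\psi$ be the right Haar weight of $\GG$, with modular group $\sigma$, and let $\tau$ be the scaling group. By \cite{KV1,KV2} we have $\Delta\sigma_t = (\sigma_t \ot \tau_{-t})\Delta$, and $\psi$ has a GNS map $\Lambda$ into $\Hc$ such that $r(\omega) := (\id \ot \omega)(V)$ satisfies
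\[r(\omega)\Lambda(x) = \Lambda((\id \ot \omega)\Delta(x)), \quad \omega \in N_*, \ \psi(x^*x) < \infty.\]
Let $\nabla$ and $J_\psi$ be the modular operator and the modular conjugation for $\Lambda$. The two formulas imply $\nabla^{it}r(\omega)\nabla^{-it} = r(\omega\tau_t)$. So $\beta_t := \Ad \nabla^{it}$ defines a pointwise norm continuous automorphism group of $\Sho = [r(\omega)]$.

The algebra $M_n(N)$ acts in standard form on the Hilbert space $M_n(\Hc)$ of matrices with entries in $\Hc$. The conjugation is $J_n(X_{jk}) = (J_\psi X_{kj})$, and the natural cone is
\[\Pc_n = \overline{\Big\{\big(\nabla^{1/4}\Lambda(x_{jk})\big) : x \in M_n(N), \ x \geq 0, \ \textstyle\sum_j \psi(x_{jj}) < \infty\Big\}}.\]
We use the following facts from \cite{Haagerup} and \cite[Section IX.1]{Takesaki}. The cone $\Pc_n$ is self-dual, spans $M_n(\Hc)$ and is fixed pointwise by $J_n$. It is invariant under $wJ_nwJ_n$ for $w \in M_n(N)$. Every positive normal functional on $N'$ is the vector functional of an element of $\Pc_1$.

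Let $\mathcal D$ be the set of contractions $c \in \Sho$ which, acting entrywise, map $\Pc_n$ into itself for every $n$.

\begin{proof}[Proof of Lemma \ref{lem:diamagnetic}]
We first show that $[\mathcal D] = \Sho$. Let $\omega \in N_*$ be positive, and put
\[\omega' := \int_\R e^{-t^2}\omega\tau_t \, \mathrm{d}t, \qquad c := \int_\R g(t)\beta_t(r(\omega)) \, \mathrm{d}t, \qquad \text{where } g(t) := e^{-(t + i/4)^2}.\]
Then $r(\omega')$ is entire for $\beta$ and $c = \beta_{-i/4}(r(\omega'))$. Hence $c\nabla^{1/4} \subseteq \nabla^{1/4}r(\omega')$. The map $(\id \ot \omega')\Delta$ is completely positive and, by right invariance, multiplies $\psi$ by $\omega'(1)$. So $c$ preserves every $\Pc_n$ and is a multiple of an element of $\mathcal D$. By linearity and density,
\[\int_\R g(t)\beta_t(b) \, \mathrm{d}t \in [\mathcal D] \quad \text{for all } b \in \Sho.\]
Replacing $b$ by $\beta_s(b)$, we may replace $g$ by any of its translates. The Fourier transform of $g$ has no zeros, so by Wiener's theorem we may replace $g$ by any function in $L^1(\R)$. An approximate identity now gives $b \in [\mathcal D]$.

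Next, let $c \in \mathcal D$, $L$ and $\xi$ be as in the statement. After projecting $L$ onto a large finite-dimensional subspace, we may assume that $L = \C^n$ and $\xi = (\xi_1,\ldots,\xi_n)$. Choose $\xi_0 \in \Pc_1$ with
\[\langle m\xi_0,\xi_0 \rangle = \sum_{j=1}^n \langle m\xi_j,\xi_j \rangle \quad \text{for all } m \in N'.\]
The isometry $m\xi_0 \mapsto (1 \ot m)\xi$, extended by zero on $(N'\xi_0)^\perp$, is a contractive column $v = (v_j)$ over $N$ with $v\xi_0 = \xi$ and $v^*\xi = \xi_0$.

For $t \in \R$ let $w \in M_{n+1}(N)$ have first column $(t,v_1,\ldots,v_n)$ and all other columns zero. The matrix with $\xi_0$ in the upper left corner and zeros elsewhere lies in $\Pc_{n+1}$. Applying $wJ_{n+1}wJ_{n+1}$ to it, we obtain
\[X(\xi,t) := \begin{pmatrix} t^2\xi_0 & (tJ_\psi\xi_k)_k \\ (t\xi_j)_j & (v_jJ_\psi\xi_k)_{j,k} \end{pmatrix} \in \Pc_{n+1}.\]
The lower right block has norm at most $\|\xi\| \leq 1$. We make the same construction for the unit vector $\eta := (1 \ot c)\xi/\|(1 \ot c)\xi\|$, which gives a unit vector $\eta_0 \in \Pc_1$ and matrices $X(\eta,t) \in \Pc_{n+1}$. As $c$ preserves $\Pc_1$, it commutes with $J_\psi$. Self-duality of $\Pc_{n+1}$ therefore yields
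\begin{align*}
0 \leq \langle cX(\xi,t),X(\eta,-t) \rangle &\leq t^4\langle c\xi_0,\eta_0 \rangle - 2t^2\operatorname{Re}\langle (1 \ot c)\xi,\eta \rangle + 1\\
&\leq t^4\|c\xi_0\| - 2t^2\varepsilon + 1.
\end{align*}
Choosing $t^2 = 1/\varepsilon$, we get $\|cv^*\xi\| = \|c\xi_0\| \geq \varepsilon^2$.
\end{proof}

\end{document}
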